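\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{tikz}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathscr D}
\newcommand{\Hd}{\mathscr H_d}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\lc}{\lesssim}
\newcommand{\gc}{\gtrsim}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

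\title[Rearrangements of the Haar system]{Rearrangements of the Haar system in limiting Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all parameters for which the Haar system can be ordered so as to become a Schauder basis of $B^s_{p,q}(\R^d)$, and we construct one ordering which works for all of them. Besides the range found by Garrig\'os, Seeger and Ullrich for orderings by scale, the answer contains the spaces $B^1_{p,q}$ with $\frac d{d+1}<p<1$ and $p<q<\infty$. We also settle two density questions of these authors. For $p<1$ and $q<\infty$, the span of the Haar system is dense in $B^1_{p,q}$ exactly when $q>p$, and in $F^1_{p,q}$ exactly when $q>2$. In the remaining cases we identify its closure.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we decide for which Besov spaces $B^s_{p,q}(\R^d)$ the Haar system is a Schauder basis in \emph{some} order. Garrig\'os, Seeger and Ullrich \cite{gsu-B} solved the basis problem for orderings which locally proceed from coarse to fine scales. When this restriction is dropped, a further family of endpoint spaces acquires a Haar basis.

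We begin with notation. For $k\ge0$ let $\D_k$ be the set of cubes $I=2^{-k}(\mu+[0,1)^d)$, $\mu\in\mathbb Z^d$, and let $\D=\bigcup_{k\ge0}\D_k$. We call $\ka(I)=k$ the \emph{level} of $I$. With $h^{(0)}=\one_{[0,1)}$, $h^{(1)}=\one_{[0,1/2)}-\one_{[1/2,1)}$ and $\Upsilon=\{0,1\}^d\setminus\{0\}$, put
\[
h^\epsilon_I(x)=\prod_{i=1}^d h^{(\epsilon_i)}(2^kx_i-\mu_i),\qquad
\Hd=\{\one_Q\}_{Q\in\D_0}\cup\{h^\epsilon_I\}_{I\in\D,\,\epsilon\in\Upsilon}.
\]
The level of a Haar function is that of its cube. For finite $A\subset\Hd$ we write $P_A$ for the orthogonal projection onto $\Span A$. The operator $\E_N$ replaces a function by its mean values on the cubes of $\D_N$.

An enumeration $\cU=\{u_n\}_{n\ge1}$ of $\Hd$ is a \emph{Schauder basis} of a quasi-Banach space $X\supset\Hd$ if each $f\in X$ has a unique expansion $\sum c_nu_n$ converging in $X$. In that case the coefficient functionals are continuous and the partial sum operators are uniformly bounded. Following \cite{gsu-B}, $\cU$ is \emph{strongly admissible} if there is a $b$ such that, within the five-fold dilate of any cube of $\D_0$, Haar functions of level $k$ always come before those of level $\ge k+b$.

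Let
\[
\sigma=\sigma(p)=\max\big\{\tfrac dp-d,\ \tfrac1p-1\big\}.
\]
By the work of Triebel \cite{tr78,tr10}, $\Hd$ is an unconditional basis of $B^s_{p,q}$ when $p,q<\infty$ and $\sigma<s<\min\{1,1/p\}$. This is the open pentagon of Figure \ref{fig}. According to \cite[Theorem 1.3]{gsu-B}, all strongly admissible enumerations are Schauder bases precisely when one of the conditions (i), (ii), (iii) below holds. Related results on the unit cube are due to Oswald \cite{os18,os21}. Our main theorem covers all enumerations.

\begin{theorem}\label{main}
There is an enumeration $\cU_*$ of $\Hd$, depending only on $d$, such that for $0<p,q\le\infty$ and $s\in\R$ the following are equivalent.

\smallskip\noindent
(a) Some enumeration of $\Hd$ is a Schauder basis of $B^s_{p,q}(\R^d)$.

\smallskip\noindent
(b) $\cU_*$ is a Schauder basis of $B^s_{p,q}(\R^d)$.

\smallskip\noindent
(c) The parameters lie in one of the ranges
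\begin{enumerate}
\item[(i)] $1\le p<\infty$, $\quad\frac1p-1<s<\frac1p$, $\quad0<q<\infty$,
\item[(ii)] $\frac d{d+1}<p<1$, $\quad\frac dp-d<s<1$, $\quad0<q<\infty$,
\item[(iii)] $\frac d{d+1}<p\le1$, $\quad s=\frac dp-d$, $\quad q=p$,
\item[(iv)] $\frac d{d+1}<p<1$, $\quad s=1$, $\quad p<q<\infty$.
\end{enumerate}
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2]
\fill[black!15] (0,0)--(1,1)--(1.5,1)--(1,0)--(0,-1)--cycle;
\draw[->] (-0.1,0)--(2.1,0) node[right]{$\frac1p$};
\draw[->] (0,0)--(0,1.25) node[above]{$s$};
\draw[dashed] (1,0)--(0,-1)--(0,0)--(1,1);
\draw[very thick] (1,0)--(1.5,1)--(1,1);
\fill (1,0) circle (0.9pt);
\draw[fill=white] (1,1) circle (0.9pt);
\draw[fill=white] (1.5,1) circle (0.9pt);
\draw (0.03,1)--(-0.03,1) node[left]{$1$};
\node[left] at (0,-1) {$-1$};
\node[below] at (1.03,-0.03) {$1$};
\draw (1.5,0.03)--(1.5,-0.03) node[below]{\footnotesize$\frac{d+1}d$};
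\node[right] at (1.3,0.5) {\footnotesize$q=p$};
\node[above] at (1.25,1.03) {\footnotesize$p<q<\infty$};
\end{tikzpicture}
\caption{Parameters for which some enumeration of $\Hd$ is a Schauder basis of $B^s_{p,q}(\R^d)$. The top edge is new.}\label{fig}
\end{figure}

In the range (iv) no strongly admissible enumeration is a basis, and the norm of $\E_N$ grows like $N^{1/p-1/q}$; see \cite[Theorem 6.1, \S8.1]{gsu-B}. The partial sums of $\cU_*$ are essentially averages over partitions which mix cubes of many different sizes, everywhere and at every scale.

\subsection*{\it Density of the Haar span}
For $\frac d{d+1}\le p<1$, the span of $\Hd$ is known not to be dense in $B^1_{p,q}$ if $q\le p$ \cite[\S8.1]{gsu-B}, nor in the Triebel--Lizorkin space $F^1_{p,q}$ if $q\le2$ \cite[\S9]{gsu-F}. Both papers leave larger $q$ open, and \cite{gsu-B} suggests that density in $B^1_{p,q}$ should fail for every $q$. In fact both thresholds are sharp. Recall that for $q<\infty$ one has $\Hd\subset B^s_{p,q}$ if and only if $s<1/p$.

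\begin{theorem}\label{dense}
Let $0<p,q<\infty$.

\smallskip\noindent
(a) Let $s<1/p$. Then $\Span\Hd$ is dense in $B^s_{p,q}(\R^d)$ if and only if either $s<1$, or $s=1$ and $q>p$.

\smallskip\noindent
(b) Let $p<1$. Then $\Span\Hd$ is dense in $F^1_{p,q}(\R^d)$ if and only if $q>2$.
\end{theorem}

The problem of describing the closure of $\Span\Hd$ in $B^1_{p,p}$ is also raised in \cite[\S8.1]{gsu-B}. To answer it, fix $\phi\in C_c^\infty$ with $\int\phi=1$ and let $\phi_N=2^{Nd}\phi(2^N\cdot)$.

\begin{theorem}\label{closure}
Let $0<p<1$, and let $X=B^1_{p,q}$ with $q\le p$ or $X=F^1_{p,q}$ with $q\le2$. For $f\in X$ the limit $Df=\lim_N\phi_N*\nabla f$ exists almost everywhere, and
\[
\dist_X(f,\Span\Hd)\approx\|Df\|_p .
\]
Thus the closure of $\Span\Hd$ in $X$ is $\{f\in X: Df=0\text{ a.e.}\}$.
\end{theorem}

This resembles Aleksandrov's theorem that, for $p<1$, the intersection of the analytic and anti-analytic Hardy classes is spanned by Cauchy kernels with poles on the boundary \cite{al}.

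\subsection*{\it Obstructions for arbitrary enumerations}
On the lower edges $s=\sigma$, the negative part of Theorem \ref{main} comes from bounds for general finite Haar projections.

\begin{theorem}\label{lower}
Let $0<p,q<\infty$ and let $A\subset\Hd$ be finite. Denote by $\|P_A\|$ the supremum of $\|P_Af\|_{B^\sigma_{p,q}}$ over all $f\in C_c^\infty$ with $\|f\|_{B^\sigma_{p,q}}\le1$. The following hold with $c=c(p,q,d)>0$.

\smallskip\noindent
(a) If $q<p$ and the functions $h_I^\epsilon\in A$ occupy $n$ different levels, then
\[\|P_A\|\ge c\,n^{\frac1q-\frac1p}.\]

\noindent
(b) If $q>p$, $N\ge1$, and $A$ contains every $h_I^\epsilon$ with $I\subset[0,1)^d$ and $\ka(I)<N$, then
\[\|P_A\|\ge c\,2^{Nd(\frac1p-\frac1q)}.\]
\end{theorem}

In \cite{gsu-B} the first rate was obtained for the partial sums of particular enumerations (\S12), and the second for $\E_N$ (\S10). For the role of the number of levels in the Triebel--Lizorkin scale see \cite{su}.

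Finally, the range (iv) has no Triebel--Lizorkin counterpart, in spite of Theorem \ref{dense}(b).

\begin{theorem}\label{Fthm}
Let $\frac d{d+1}\le p<1$ and $0<q<\infty$. Then no enumeration of $\Hd$ is a Schauder basis of $F^1_{p,q}(\R^d)$.
\end{theorem}

\begin{remark}
Oswald \cite{os21} proves positive results at $s=1$ for Besov spaces defined by first order differences. At $s=1$ those spaces differ from $B^1_{p,q}$. The later papers \cite{gsu-frames,syyz} concern characterizations of function spaces by Haar coefficients. We know of no earlier work which decides the two density questions, or the basis problem for arbitrary enumerations.
\end{remark}

\subsection*{\it Guide through this paper}
In \S\ref{prep} we collect facts on atoms and piecewise smooth blocks. In \S\ref{upper} we bound averaging operators under two geometric conditions on the partition. Theorems \ref{dense} and \ref{closure} are proved in \S\ref{density}. In \S\ref{enum} we construct $\cU_*$ and prove (c)$\Rightarrow$(b) in Theorem \ref{main}. Theorem \ref{lower} and the implication (a)$\Rightarrow$(c) are proved in \S\ref{failure}, and Theorem \ref{Fthm} in \S\ref{Fsect}. The implication (b)$\Rightarrow$(a) is trivial.

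\section{Preparatory results}\label{prep}

We write $\rho I$ for the concentric dilate of a cube $I$, and $\hat I$ for the parent of $I$ when $\ka(I)\ge1$. Two cubes of the same level are \emph{neighbors} if their closures meet. Thus $I$ has $3^d$ neighbors, itself included.

\subsection{\it Quasi-norms}
Let $0<p,q<\infty$ and fix an integer $M>d/p+|s|+2$. Choose even functions $\beta_0,\beta\in C_c^\infty((-\frac12,\frac12)^d)$ such that $\widehat{\beta_0}\ne0$ on $\{|\xi|\le1\}$, $\widehat\beta\ne0$ on $\{\frac18\le|\xi|\le1\}$, and all moments of $\beta$ of order $\le M$ vanish. Let $\beta_l=2^{ld}\beta(2^l\cdot)$ for $l\ge1$, and $L_lf=\beta_l*f$. We use the quasi-norms
\[
\|f\|_{B^s_{p,q}}=\big\|\{2^{ls}L_lf\}_{l\ge0}\big\|_{\ell^q(L^p)},\qquad
\|f\|_{F^s_{p,q}}=\big\|\{2^{ls}L_lf\}_{l\ge0}\big\|_{L^p(\ell^q)};
\]
see \cite[2.4.6, 2.5.3]{tr92}. In all these spaces $C_c^\infty$ is dense. For the embeddings used below see \cite[2.3.2, 2.7.1]{tr83}.

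\subsection{\it Atoms}
Fix $\rho\ge2$. An \emph{atom} for $I\in\D_j$ is a smooth function $a_I$, compactly supported in the interior of $\rho I$, with $|\partial^\gamma a_I|\le2^{j|\gamma|}$ for $|\gamma|\le M$, whose moments of order $\le M$ vanish if $j\ge1$. Put
\[
\|\lambda\|_{s,p,q}=\Big(\sum_{j\ge0}\Big[2^{j(sp-d)}\sum_{I\in\D_j}|\lambda_I|^p\Big]^{q/p}\Big)^{1/q}.
\]
For every family of atoms one has, with constants depending on $\rho$,
\begin{align}
\Big\|\sum_I\lambda_Ia_I\Big\|_{B^s_{p,q}}&\lc\|\lambda\|_{s,p,q},\label{synth}\\
\big\|\{|I|^{-1}\inn f{a_I}\}_I\big\|_{s,p,q}&\lc\|f\|_{B^s_{p,q}}.\label{anal}
\end{align}
Moreover each $f\in B^s_{p,q}$ has a decomposition into atoms with $\rho=2$,
\begin{equation}\label{decomp}
f=\sum_I\lambda_Ia_I,\qquad\|\lambda\|_{s,p,q}\lc\|f\|_{B^s_{p,q}},
\end{equation}
which converges in $B^s_{p,q}$ by \eqref{synth}. For these facts see \cite{fj} and \cite[\S1.1]{tr10}. Except in \S\ref{failure} we take $\rho=2$.

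\subsection{\it Blocks}
A \emph{block of level} $k$ is a function $b$ with the following properties. It is supported in a cube of side length $6\cdot2^{-k}$. In the interior of each cube of $\D_{k+1}$ it is smooth and satisfies $|\partial^\gamma b|\le2^{k|\gamma|}$ for $|\gamma|\le M$. If $k\ge1$, then $\int b=0$. Haar functions are examples.

\begin{lemma}\label{blocks}
Let $p\le1$, $p\le q<\infty$ and $\frac dp-d-1<s<\frac1p$. For finitely many blocks $b_\nu$ of levels $k_\nu$,
\[
\Big\|\sum_\nu t_\nu b_\nu\Big\|_{B^s_{p,q}}^p\lc\|\Gamma\|_{\ell^{q/p}},
\qquad\text{where }\ \Gamma_k=2^{k(sp-d)}\sum_{\nu:\,k_\nu=k}|t_\nu|^p .
\]
\end{lemma}

\begin{proof}
Let $b$ be a block of level $k$. If $l\le k$, then $L_lb$ is supported in a set of measure $O(2^{-ld})$ and $|L_lb|\lc2^{(l-k)(d+1)}$; for $l<k$ this uses $\int b=0$.

Let $l>k$. Then $|L_lb|\lc1$, and the support of $L_lb$ has measure $O(2^{-kd})$. The part of the support within distance $2^{-l}$ of the boundaries of the cubes of $\D_{k+1}$ has measure $O(2^{k-l}2^{-kd})$. On the rest, Taylor's formula gives $|L_lb|\lc2^{(k-l)M}$. Altogether
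\[
2^{ls}\|L_lb\|_p\lc2^{-\delta|l-k|}2^{k(s-d/p)},\qquad\delta=\min\{s+d+1-\tfrac dp,\ \tfrac1p-s\}>0 .
\]
Since $p\le1$, we get $2^{lsp}\|L_l\sum t_\nu b_\nu\|_p^p\lc\sum_k2^{-\delta p|l-k|}\Gamma_k$. Now apply Young's inequality in $\ell^{q/p}$.
\end{proof}

\section{Upper bounds for averaging operators}\label{upper}

A \emph{tree} is a finite set $T\subset\D$ such that $\hat I\in T$ whenever $I\in T$ and $\ka(I)\ge1$. The maximal cubes of $\D\setminus T$ are its \emph{cells}. They form a partition $\cC(T)$ of $\R^d$. Averaging over the cells gives the operator
\begin{equation}\label{ET}
\E_Tf=\E_0f+\sum_{I\in T}\sum_{\epsilon\in\Upsilon}|I|^{-1}\inn f{h_I^\epsilon}h_I^\epsilon .
\end{equation}
For a nonnegative sequence $c=\{c_k\}_{k\ge0}$ let
\[
(\cM c)_j=\sup_{m\ge1}\frac1m\sum_{k=j}^{j+m-1}c_k .
\]
By the Hardy--Littlewood theorem, $\cM$ is bounded on $\ell^t$ for $t>1$.

\begin{definition}
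(i) A tree $T$ is \emph{graded} if, for each $I\in T$ with $\ka(I)\ge1$, the parents of all neighbors of $I$ belong to $T$.

(ii) A tree $T$ is \emph{$K$-diffuse} if, for all $I\in\D$ and all nonnegative $c$,
\begin{equation}\label{diffuse}
\sum_{J\in\cC(T),\,J\subset I}c_{\ka(J)}|J|\le K\,|I|\,(\cM c)_{\ka(I)} .
\end{equation}
\end{definition}

Condition (i) is the usual grading condition for adaptive meshes in numerical analysis. Condition (ii) prevents the cells in $I$ from concentrating on a few levels far from $\ka(I)$. A uniform partition of a unit cube at level $N$ needs $K\ge N+1$.

\begin{proposition}\label{ETbound}
Let $T$ be a graded tree. In the range (iii) of Theorem \ref{main}, $\|\E_T\|_{B^s_{p,q}\to B^s_{p,q}}\lc1$. In the range (iv) the same holds if $T$ is also $K$-diffuse. The bounds depend only on $p,q,d$ and, in the second case, $K$.
\end{proposition}

We first describe the action of $\E_T$ on one atom.

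\begin{lemma}\label{atomlemma}
Let $T$ be graded and let $a$ be an atom for $I\in\D_j$. The following hold with a constant $C=C(d)$.

(a) If $I\in T$, then each neighbor of $I$ is a union of cells, and
\[
a-\E_Ta=C\sum_{J\in\cC(T),\,J\subset3I}2^{j-\ka(J)}b_J
\]
with blocks $b_J$ of level $\ka(J)$.

(b) If $I\notin T$, then $\E_Ta=C\,2^{(k-j)d}\,b$ with a block $b$ of some level $k\le j$.
\end{lemma}

\begin{proof}
(a) A neighbor of $I$ has level $0$ or has its parent in $T$, so it is a union of cells. Let $J\subset3I$ be a cell, of level $k\ge j$. The function $(a-\E_Ta)\one_J$ has integral zero and is $O(2^{j-k})$. For $1\le|\gamma|\le M$ its derivatives inside $J$ are bounded by $2^{j|\gamma|}\le2^{j-k}2^{k|\gamma|}$.

(b) Let $Q\supset I$ be a cell and $k=\ka(Q)$. Then $a$ is supported in the interior of $2Q$. Every cube of $\D_{k+1}$ in $2Q$ is a neighbor of a child of $Q$. As $T$ is graded and $Q\notin T$, none of these cubes belongs to $T$. So the cells meeting $\supp a$ have level at most $k+1$. Consequently $\E_Ta$ is constant on the cubes of $\D_{k+1}$, and
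\[|\E_Ta|\le2^{(k+1)d}\|a\|_1\lc2^{(k-j)d}.\]
If $k=0$, then $\E_Ta$ vanishes outside $3Q$. If $k\ge1$, then $\hat Q\in T$, so $3\hat Q$ is a union of cells and $\E_Ta$ vanishes outside it. In that case also $\int\E_Ta=\int a=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ETbound}]
In both ranges $B^s_{p,q}\hookrightarrow L^1$, and $\E_T$ is bounded on $L^1$. By \eqref{decomp} it therefore suffices to show $\|\E_Tf\|_{B^s_{p,q}}\lc\|\lambda\|_{s,p,q}$ for finite sums $f=\sum\lambda_Ia_I$. Put $r=q/p$ and
\begin{equation}\label{alpha}
\alpha_I=2^{\ka(I)(sp-d)}|\lambda_I|^p,\qquad\bar\alpha_j=\sum_{I\in\D_j}\alpha_I,
\end{equation}
so that $\|\bar\alpha\|_{\ell^r}=\|\lambda\|_{s,p,q}^p$. Split
\[
\E_Tf=\sum_{I\in T}\lambda_Ia_I+\sum_{I\notin T}\lambda_I\E_Ta_I-\sum_{I\in T}\lambda_I(a_I-\E_Ta_I).
\]
The first sum is controlled by \eqref{synth}. For $I\notin T$ let $k_I\le\ka(I)$ be the level in Lemma \ref{atomlemma}(b). By Lemmas \ref{atomlemma} and \ref{blocks}, the $p$-th powers of the quasi-norms of the other two sums are $\lc\|\Gamma'\|_{\ell^r}$ and $\lc\|\Gamma''\|_{\ell^r}$, where
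\[
\Gamma'_k=\sum_{I\notin T,\ k_I=k}2^{-(\ka(I)-k)(s-\sigma)p}\alpha_I,\qquad
\Gamma''_k=\sum_{I\in T}\frac{\alpha_I}{|I|}\sum_{\substack{J\in\cC(T)\cap\D_k\\J\subset3I}}|J| .
\]
For $\Gamma''$ we used that, with $j=\ka(I)\le k=\ka(J)$ and $s\le1$,
\[
2^{k(sp-d)}2^{(j-k)p}|\lambda_I|^p=2^{-(k-j)(1-s)p}\alpha_I\frac{|J|}{|I|}\le\alpha_I\frac{|J|}{|I|}.
\]

In the range (iii) we have $r=1$ and $s=\sigma$. Then $\sum_k\Gamma'_k\le\sum_I\alpha_I$, and $\sum_k\Gamma''_k\le3^d\sum_I\alpha_I$ because the cells are disjoint.

In the range (iv) we have $1<r<\infty$ and $s>\sigma$. Young's inequality gives $\|\Gamma'\|_{\ell^r}\lc\|\bar\alpha\|_{\ell^r}$. For nonnegative $c\in\ell^{r'}$ we apply \eqref{diffuse} to the neighbors of each $I\in T$ and obtain
\[
\sum_kc_k\Gamma''_k\le3^dK\sum_j\bar\alpha_j(\cM c)_j\lc K\|\bar\alpha\|_{\ell^r}\|c\|_{\ell^{r'}},
\]
since $r'>1$. Hence $\|\Gamma''\|_{\ell^r}\lc K\|\bar\alpha\|_{\ell^r}$.
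\end{proof}

Two simpler kinds of projections will also occur.

\begin{lemma}\label{simple}
In the ranges (iii) and (iv), the operators $P_A$ are uniformly bounded on $B^s_{p,q}$ when $A$ is a single Haar function, or a finite subset of $\{\one_Q\}_{Q\in\D_0}$.
\end{lemma}

\begin{proof}
We keep the notation \eqref{alpha}. If $h$ has level $k$ and $I\in\D_j$, then $2^{kd}|\inn{a_I}h|\lc\min\{1,2^{(k-j)d}\}$. By Lemma \ref{blocks},
\[
\|P_{\{h\}}f\|^p_{B^s_{p,q}}\lc\sum_{j\le k}2^{-(k-j)(d-sp)}\bar\alpha_j+\sum_{j>k}2^{-(j-k)(s-\sigma)p}\bar\alpha_j .
\]
In the second case, the support of each atom meets at most $3^d$ unit cubes, so
\[
\|P_Af\|^p_{B^s_{p,q}}\lc\sum_{Q\in\D_0}|\inn f{\one_Q}|^p\lc\sum_I|\lambda_I|^p|I|^p=\sum_j2^{-j(s-\sigma)p}\bar\alpha_j .
\]
These expressions are $\lc\sum_j\bar\alpha_j$ in the range (iii), and $\lc\sup_j\bar\alpha_j$ in the range (iv).
\end{proof}

\section{Density and approximation}\label{density}

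\subsection{\it A local error estimate}
The next lemma is a localized form, for test functions, of estimates in \cite[\S3]{gsu-F}.

\begin{lemma}\label{error}
Let $0<p<\infty$ and $f\in C_c^\infty$, and let $S$ be a finite union of dyadic cubes. There are numbers $\eps_N\to0$, depending on $f$ and $S$, such that for large $N$ and all $l\ge0$
\[
\big\|L_l[\one_S(f-\E_Nf)]\big\|_p\le C\,2^{-N}\min\{1,2^{(N-l)/p}\}\big(\|\nabla f\|_{L^p(S)}+\eps_N\big).
\]
The constant $C$ does not depend on $f$ or $S$.
\end{lemma}

\begin{proof}
Let $N$ be so large that $S$ is a union of cubes of $\D_N$, and let $u=\one_S(f-\E_Nf)$. Put
\[G_t(x)=\sup\{|\nabla f(y)|\one_S(y):|x-y|_\infty\le t\}.\]
By dominated convergence, $\|G_t\|_p\to\|\nabla f\|_{L^p(S)}$ as $t\to0$. On each $J\in\D_N$ the function $u$ has mean zero and satisfies $|u|\lc2^{-N}\sup_J|\nabla f|\one_S$.

Let $l\le N$. Subtracting from $\beta_l(x-\cdot)$ a constant on each $J$, we find $|L_lu|\lc2^{-N}2^{l-N}G_{2^{1-l}}$. The claim follows, since
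\[
2^{l-N}\|G_{2^{1-l}}\|_p\le\|G_{2^{1-N/2}}\|_p+2^{-N/2}\|G_2\|_p .
\]

Let $l>N$, and let $U$ be the $2^{-l}$-neighborhood of $\bigcup_{J\in\D_N}\partial J$. On each $J\in\D_N$ we have $|L_lu|\lc2^{-N}\inf_JG_{2^{1-N}}$, and $|U\cap J|\lc2^{N-l}|J|$. Hence
\[\|L_lu\|_{L^p(U)}\lc2^{-N}2^{(N-l)/p}\|G_{2^{1-N}}\|_p.\]
Outside $U$ we have $L_lu=\one_SL_lf$, and
$\|L_lf\|_p\lc_f2^{-lM}\le2^{-2N}2^{(N-l)/p}$.
\end{proof}

Taking $S\supset\supp f$ and summing in $l$, we get for $f\in C_c^\infty$ and every $q>0$
\begin{align}
\|f-\E_Nf\|_{B^s_{p,q}}&\to0&&\text{if }s<\min\{1,1/p\},\label{below}\\
\limsup_{N\to\infty}\|f-\E_Nf\|_{B^1_{p,q}}&\lc\|\nabla f\|_p&&\text{if }p<1.\label{atone}
\end{align}
Since $B^1_{p,\min\{p,q\}}\hookrightarrow F^1_{p,q}$, inequality \eqref{atone} also holds with $F^1_{p,q}$ on the left.

\subsection{\it Proof of Theorem \ref{closure}}
We have $X\hookrightarrow F^1_{p,2}$, and $F^0_{p,2}$ is the local Hardy space $h^p$; see \cite[2.3.8, 2.5.8]{tr83}. As in \cite[\S3]{gsu-F}, this gives
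\[
\Big\|\sup_{N\ge0}|\phi_N*\nabla f|\Big\|_p\lc\|\nabla f\|_{h^p}\lc\|f\|_X .
\]
On the dense subspace $C_c^\infty$ the limit $Df$ exists and equals $\nabla f$. By the maximal inequality it exists a.e.\ for all $f\in X$, and $\|Df\|_p\lc\|f\|_X$.

A function $g\in\Span\Hd$ is locally constant outside a closed null set, so $Dg=0$. Thus $\|Df\|_p\lc\|f-g\|_X$, which is one of the two inequalities. For the other, let $f_n\in C_c^\infty$ tend to $f$ in $X$. By \eqref{atone},
\[
\dist_X(f,\Span\Hd)\lc\|f-f_n\|_X+\|Df_n\|_p\lc\|f-f_n\|_X+\|Df\|_p .
\]
Now let $n\to\infty$. \qed

\subsection{\it Proof of Theorem \ref{dense}(a)}\label{densB}
If $1<s<1/p$, or if $s=1<1/p$ and $q\le p$, then $B^s_{p,q}\hookrightarrow B^1_{p,p}$. By Theorem \ref{closure}, no nonzero test function lies in the closure of $\Span\Hd$. If $s<1$, density follows from \eqref{below}.

It remains to treat $s=1$, $p<1$, $q>p$. Here we distribute the error over many frequencies, on disjoint sets. Let $f\in C_c^\infty$, and fix a finite union $S$ of cubes of $\D_0$ containing $\supp f$. Divide $S$ into dyadic cubes $S_1,\dots,S_n$ of equal size, where $n$ can be taken arbitrarily large. Then $\|\nabla f\|^p_{L^p(S_i)}\lc_f1/n$. Set
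\[
g=\sum_{i=1}^n\one_{S_i}\,\E_{N+i}f\in\Span\Hd .
\]
If $N$ is large enough, depending on $n$, then Lemma \ref{error} and the $p$-triangle inequality give
\[
2^{lp}\|L_l(f-g)\|_p^p\lc_f\frac1n\sum_{i=1}^n2^{-\delta p|l-N-i|},\qquad\delta=\min\{1,\tfrac1p-1\}.
\]
Taking the $\ell^{q/p}$ norm in $l$ yields $\|f-g\|_{B^1_{p,q}}\lc_fn^{1/q-1/p}$, which tends to $0$. \qed

\begin{remark}\label{functionals}
In both density cases, the approximants of $f\in C_c^\infty$ also converge to $f$ in $L^1$. Suppose that an enumeration $\{u_n\}$ is a Schauder basis of $B^s_{p,q}$. Its $n$-th coefficient functional is continuous and equals $\inn\cdot{u_n}/\|u_n\|_2^2$ on $\Span\Hd$, hence also on $C_c^\infty$. So on $C_c^\infty$ the $R$-th partial sum operator is $P_{\{u_1,\dots,u_R\}}$.
\end{remark}

\subsection{\it Proof of Theorem \ref{dense}(b)}
For $q\le2$ density fails by Theorem \ref{closure}. Let $p<1$ and $2<q<\infty$, and put $\|g\|_*=(\sum_l2^{lq}\|L_lg\|_q^q)^{1/q}$. We shall make the gradient small in $L^p$ by a perturbation which is small in $\|\cdot\|_*$. The mechanism is classical: Riesz products with small coefficients which are not square summable are singular \cite[Ch.~V]{zy}. Compare also Kahane's singular measures with smooth primitives \cite{ka}.

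\begin{lemma}\label{riesz}
Let $f\in C_c^\infty$, $1\le i\le d$ and $\eps>0$. There is $\tilde f\in C_c^\infty$, supported in $\supp f$, with
\[
\|\tilde f-f\|_*<\eps,\qquad\|\partial_i\tilde f\|_p<\eps,\qquad\|\partial_{i'}(\tilde f-f)\|_p<\eps\quad(i'\ne i).
\]
\end{lemma}

\begin{proof}
For $v\in C_c^\infty$ let $w_N=2^{-N}v(x)\sin(2^Nx_i)$. We have $\|L_lw_N\|_q\lc\|w_N\|_q$ and, for $l\ge1$, $\|L_lw_N\|_q\lc2^{-2l}\|\nabla^2w_N\|_q$. Hence $2^l\|L_lw_N\|_q\lc2^{-|l-N|}\|v\|_q$ for large $N$. If $g\in C_c^\infty$ is fixed, the terms $l\le N/2$ of $\|w_N\|_*^q$ and the terms $l>N/2$ of $\|g\|_*^q$ have sums tending to $0$. Therefore
\begin{equation}\label{add}
\limsup_{N\to\infty}\|g+w_N\|_*^q\le\|g\|_*^q+C\|v\|_q^q .
\end{equation}

Let $a>0$ be small. Define $f_0=f$ and
\[
f_{\nu+1}=f_\nu+a\,2^{-N_\nu}\,\partial_if_\nu\,\sin(2^{N_\nu}x_i).
\]
For fixed $f_\nu$ and $N_\nu\to\infty$ we have, uniformly in $x$,
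\[
\partial_if_{\nu+1}=(1+a\cos(2^{N_\nu}x_i))\,\partial_if_\nu+o(1),\qquad
\partial_{i'}f_{\nu+1}=\partial_{i'}f_\nu+o(1).
\]
So for each $t>0$, $\|\partial_if_{\nu+1}\|_t^t$ tends to $\|\partial_if_\nu\|_t^t$ multiplied by
\[
\frac1{2\pi}\int_0^{2\pi}(1+a\cos\theta)^t\,d\theta=1+\tfrac14t(t-1)a^2+O(a^4).
\]
Together with \eqref{add}, this lets us choose $N_0,N_1,\dots$ successively so that
\begin{gather*}
\|\partial_if_{\nu+1}\|_p^p\le e^{-ca^2}\|\partial_if_\nu\|_p^p,\qquad
\|\partial_if_{\nu+1}\|_q^q\le e^{Ca^2}\|\partial_if_\nu\|_q^q,\\
\|f_{\nu+1}-f\|_*^q\le\|f_\nu-f\|_*^q+Ca^q\|\partial_if_\nu\|_q^q,
\end{gather*}
and $\|\partial_{i'}(f_{\nu+1}-f_\nu)\|_p^p<2^{-\nu-1}\eps^p$ for $i'\ne i$. Here $c,C>0$ do not depend on $a$ or $\nu$. With $a=(\Lambda/n)^{1/2}$ we obtain after $n$ steps
\[
\|\partial_if_n\|_p^p\le e^{-c\Lambda}\|\partial_if\|_p^p,\qquad
\|f_n-f\|_*^q\le Cn^{1-q/2}\Lambda^{q/2}e^{C\Lambda}\|\partial_if\|_q^q .
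\]
Choose first $\Lambda$ and then $n$ large, and let $\tilde f=f_n$.
\end{proof}

Given $f\in C_c^\infty$, apply the lemma for $i=1,\dots,d$ in turn. This produces $\tilde f$, supported in $\supp f$, with $\|\tilde f-f\|_*+\|\nabla\tilde f\|_p\lc\eps$. All the functions $L_l(\tilde f-f)$ are supported in one compact set depending only on $f$. Hence H\"older's inequality gives $\|\tilde f-f\|_{F^1_{p,q}}\lc_f\eps$. By the $F$-version of \eqref{atone}, $\tilde f$ has distance $O(\eps)$ from $\Span\Hd$ in $F^1_{p,q}$. This proves density. \qed

\section{A universal enumeration}\label{enum}

We construct an increasing chain of graded, uniformly diffuse trees which exhausts $\D$ in steps of bounded size. For a nonnegative sequence $c$ put $\tilde c_j=\sum_{i\ge0}2^{-i}c_{j+i}$. From $c_{j+i}\le(\cM c)_{j+i}\le(i+1)(\cM c)_j$ we get
\begin{equation}\label{tilde}
\tilde c_j\le(\cM\tilde c)_j\le4(\cM c)_j .
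\end{equation}

\subsection{\it Deep diffuse trees}
Call a child of $I$ \emph{left} or \emph{right} according to its position in the $x_1$-direction. For $I\in\D$ and integers $m\ge0$, $0\le w\le2^m$, we define a partition $\cP(I,w,m)$ of $I$ recursively. Let $\cP(I,0,0)=\{I\}$, and with $I'$ running over children of $I$ let
\begin{align*}
\cP(I,w,m)&=\bigcup_{I'}\cP(I',w-1,m)&&(w\ge1),\\
\cP(I,0,m)&=\bigcup_{I'\text{ left}}\cP(I',0,m-1)\cup\bigcup_{I'\text{ right}}\cP(I',2^{m-1},m-1)&&(m\ge1).
\end{align*}
By induction on $m$ and then on $w$, the levels occurring in $\cP(I,w,m)$ are
\[\ka(I)+w+m+i,\qquad0\le i<2^m,\]
and the cubes of each of these levels have total measure $2^{-m}|I|$. Since $w+m+2^m\le3\cdot2^m$, it follows that
\begin{equation}\label{model}
\sum_{J\in\cP(I,w,m)}c_{\ka(J)}|J|\le3\,|I|\,(\cM c)_{\ka(I)} .
\end{equation}

Let $W_m$ be the tree whose cells are the cubes of $\cP(Q,0,m)$ for $Q\in\D_0$, $Q\subset[-m,m)^d$, together with the remaining cubes of $\D_0$. If a dyadic cube $I$ contains a cell of $W_m$, then the cells in $I$ form one of the partitions $\cP(I,w,m')$. By \eqref{model}, $W_m$ is $3$-diffuse.

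The tree $W_m$ contains all cubes in $[-m,m)^d$ of level $<m$, and all its cubes lie in $[-m,m)^d$ and have level $<m+2^m$. Put $m_0=0$ and $m_{i+1}=m_i+2^{m_i}$. Then
\[
\emptyset=W_{m_0}\subset W_{m_1}\subset\cdots,\qquad\bigcup_iW_{m_i}=\D .
\]

\subsection{\it Adding one cube at a time}
Order the cubes of $\D_0$ and the children of each cube, and let $\prec$ be the resulting depth-first order on $\D$. It is a linear order in which the dyadic subcubes of any $J$ form an interval with least element $J$. For $i=0,1,\dots$ in turn, list the finite set $W_{m_{i+1}}\setminus W_{m_i}$ in the order $\prec$. This gives an enumeration $I_1,I_2,\dots$ of $\D$. Let $V_R=\{I_1,\dots,I_R\}$.

\begin{lemma}\label{VR}
Each $V_R$ is a $(6+2^{d+2})$-diffuse tree.
\end{lemma}

\begin{proof}
Suppose $I_R\in W'\setminus W$, where $W=W_{m_i}$ and $W'=W_{m_{i+1}}$. Then $V_R=W\cup\{J\in W':J\preceq I_R\}$, which is a tree.

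Let $J$ be a cell of $V_R$ which is a cell neither of $W$ nor of $W'$. Then $\ka(J)\ge1$ and $\hat J\in V_R\setminus W$, so $\hat J\in W'$ and $\hat J\preceq I_R$. As $J$ is not a cell of $W'$, we have $J\in W'\setminus V_R$, so $I_R\prec J$. The interval property now gives $I_R\subset\hat J$. Hence there are at most $2^d$ such cells at each level.

For $I\in\D_j$, these cells contribute to the left side of \eqref{diffuse} at most
\[\sum_{k\ge j}2^d2^{-kd}c_k\le2^d|I|\,\tilde c_j\le2^{d+2}|I|(\cM c)_j.\]
The cells of $W$ and of $W'$ together contribute at most $6|I|(\cM c)_j$.
\end{proof}

\subsection{\it Grading}
For a tree $V$ let $V^*$ be the set of all neighbors of cubes of $V$.

\begin{lemma}\label{star}
$V^*$ is a graded tree. If $V$ is $K$-diffuse with $K\ge1$, then $V^*$ is $16dK$-diffuse.
\end{lemma}

\begin{proof}
Let $I\in V$ with $\ka(I)\ge1$, let $J$ be a neighbor of $I$, and let $J'$ be a neighbor of $J$. The position vectors of $I$ and $J'$ differ by at most $2$ in each coordinate. So the parent of $J'$ is a neighbor of $\hat I\in V$, and belongs to $V^*$. This proves the first assertion.

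Suppose that $I\in\D$ is contained in a cell of $V$, and let $J\subsetneq I$ be a cell of $V^*$. Then $\hat J\subset I$ has a neighbor in $V$. No subcube of $I$ is in $V$, so $\hat J$ touches $\partial I$. It follows that the cells of $V^*$ in $I$ of level $\ka(I)+i$ have total measure at most $4d\,2^{-i}|I|$, which is also true for $i=0$. Thus
\begin{equation}\label{whitney}
\sum_{J\in\cC(V^*),\,J\subset I}c_{\ka(J)}|J|\le4d\,\tilde c_{\ka(I)}|I| ,
\end{equation}
and \eqref{tilde} gives the claim for such $I$.

Any other $I\in\D$ is a union of cells of $V$. Sum \eqref{whitney} over these cells, and apply \eqref{diffuse} to $V$ and $\tilde c$. The resulting bound is $4dK|I|(\cM\tilde c)_{\ka(I)}$, and we use \eqref{tilde} again.
\end{proof}

\subsection{\it Proof of Theorem \ref{main}: sufficiency}
Let $T_0=\emptyset$ and $T_R=V_R^*$. By Lemmas \ref{VR} and \ref{star}, these trees are graded and $K$-diffuse with $K=K(d)$. They increase to $\D$, and $\#(T_R\setminus T_{R-1})\le3^d$. Write $\D_0=\{Q_1,Q_2,\dots\}$. We define $\cU_*$ by listing, at stage $R=1,2,\dots$, the functions
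\[
\one_{Q_R}\quad\text{and}\quad h_I^\epsilon\quad(I\in T_R\setminus T_{R-1},\ \epsilon\in\Upsilon).
\]
Each stage adds at most $6^d$ functions.

In the ranges (i) and (ii) every enumeration is a basis, by Triebel's theorem. Consider (iii) and (iv). By \eqref{ET}, the orthogonal projection onto the span of an initial segment of $\cU_*$ has the form
\[
\E_{T_R}-\E_{T_0}+P_{\{\one_{Q_1},\dots,\one_{Q_R}\}}+P_A,\qquad R\ge0,\quad\#A\le6^d .
\]
These operators are uniformly bounded on $B^s_{p,q}$, by Proposition \ref{ETbound} and Lemma \ref{simple}. They eventually fix each element of $\Span\Hd$, which is dense by Theorem \ref{dense}(a). So they converge strongly to the identity. The expansion is unique because $B^s_{p,q}\hookrightarrow L^1$ and the Haar functions are bounded and orthogonal. \qed

\section{Failure of convergence for all enumerations when $s\le\sigma$}\label{failure}

The counterexamples of \cite[\S10.1, \S12]{gsu-B} and \cite{os18} use concentrated bumps with cancellation which straddle the dyadic grid. We use bumps of the same kind. The additional step is to find, for a general set $A$, places where $P_A$ turns a smooth function into one with a jump.

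Throughout this section $0<p,q<\infty$ and $\tau=\sigma+d-d/p$. Thus $\tau=0$ for $p\le1$, and $\tau=(d-1)(1-1/p)$ for $p>1$.

\subsection{\it Boundary cubes}
A \emph{face of level} $k$ is the common face $\Sigma$ of two cubes $Q^-\in\D_{k+1}$ and $Q^+=Q^-+2^{-k-1}e_1$. If $u$ is constant on each of these cubes, its jump is $[u]=u|_{Q^+}-u|_{Q^-}$.

We call $I\in\D_k$ a \emph{boundary cube} of $A$ if there are Haar functions $h\in A$ and $h'\notin A$, both of mean zero, such that
\begin{itemize}
\item one of them belongs to $I$, and the other to $\hat I$ or to a neighbor of $I$;
\item $[h]\ne0$ and $[h']\ne0$ across some face $\Sigma_I$ of level $k$.
\end{itemize}

\begin{lemma}\label{jump}
There are constants $C,\rho$, depending only on $d$ and $M$, with the following property. If $I$ is a boundary cube of a finite set $A$, there is a function $\psi_I$ such that $\psi_I/C$ is an atom for $I$, $P_A\psi_I$ is constant on each of the cubes $Q^\pm$ at $\Sigma_I$, and $[P_A\psi_I]=1$.
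\end{lemma}

\begin{proof}
Let $k=\ka(I)$. The function $u=h/[h]-h'/[h']$ is constant on the cubes of $\D_{k+1}$, has integral zero, and takes the same value on $Q^-$ and $Q^+$. Start with a test function equal to this value on $Q^-\cup Q^+$. Add smooth bumps in the interiors of finitely many other cubes of $\D_{k+1}$, so that the result $\psi$ satisfies $\E_{k+1}\psi=u$. In particular $\int\psi=0$. Next subtract a test function which is supported inside one cube of $\D_{k+1}\setminus\{Q^\pm\}$ and has the same moments of order $\le M$ as $\psi$. We obtain $\psi_I\in C_c^\infty$, with vanishing moments of order $\le M$, such that
\[
\E_{k+1}\psi_I=u,\qquad\psi_I=u\ \text{ on }Q^-\cup Q^+ .
\]
After rescaling $I$ to $[0,1)^d$ there are only finitely many configurations $(h,h',\Sigma_I)$. So $C$ and $\rho$ can be chosen uniformly.

A Haar function which does not vanish identically on $Q^-\cup Q^+$ either is constant on the cubes of $\D_{k+1}$, or vanishes outside $Q^-\cup Q^+$. In both cases it is orthogonal to $\psi_I-u$. Hence $P_A\psi_I=P_Au=h/[h]$ on $Q^-\cup Q^+$.
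\end{proof}

\subsection{\it Test functions}
Fix $\eta\in C_c^\infty((-\frac12,\frac12)^d)$ with vanishing moments of order $\le M$ and $\int_{x_1>0}\eta=1$. Let $\Sigma$ be a face of level $k$ and let $j>k$. Divide $\Sigma$ into $(d-1)$-dimensional cubes of side length $2^{-j}$. Let $Z=Z_{\Sigma,j}$ consist of all their centers if $p>1$, and of one of their centers if $p\le1$. Define
\[
g_{\Sigma,j}(x)=(\#Z)^{-1/p}\,2^{j(d/p-\sigma)}\sum_{z\in Z}\eta(2^j(x-z)).
\]
We regard faces as subsets of $\R^d$. If $d=1$, then $Z=\Sigma$ is a point, which may be a face of several levels; $g_{\Sigma,j}$ does not depend on the level.

We have $\pm\int_{Q^\pm}g_{\Sigma,j}=(\#Z)^{1-1/p}2^{-j\tau}$, and $\#Z=2^{(j-k-1)(d-1)}$ if $p>1$. So for all $p$
\begin{equation}\label{mass}
\supp g_{\Sigma,j}\subset Q^-\cup Q^+,\qquad\int_{Q^\pm}g_{\Sigma,j}=\pm2^{-(k+1)\tau}.
\end{equation}
Each $\eta(2^j(\cdot-z))$ is a fixed multiple of an atom for the cube of $\D_j$ whose left face has center $z$. Consider a family of at most $n$ distinct faces, with arbitrary signs. By \eqref{synth},
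\begin{equation}\label{qnorm}
\Big\|\sum_\Sigma\pm g_{\Sigma,j_\Sigma}\Big\|_{B^\sigma_{p,q}}\lc n^{1/q}\qquad\text{if the $j_\Sigma$ are distinct.}
\end{equation}
For a common value of $j$ we have instead
\begin{equation}\label{pnorm}
\Big\|\sum_\Sigma\pm g_{\Sigma,j}\Big\|_{B^\sigma_{p,q}}\lc n^{1/p}\qquad\text{if the faces have distinct levels.}
\end{equation}
Indeed, \eqref{synth} bounds the $p$-th power of the left side by a constant times
\[
\sum_z\Big(\sum_{\Sigma:\,z\in Z_{\Sigma,j}}(\#Z_{\Sigma,j})^{-1/p}\Big)^p\lc\sum_z\sum_{\Sigma:\,z\in Z_{\Sigma,j}}(\#Z_{\Sigma,j})^{-1}\le n .
\]
The first inequality here is clear if $p\le1$. If $d=1$ the inner sum has at most one term. If $p>1$ and $d\ge2$, the numbers $\#Z_{\Sigma,j}$ are distinct powers of $2$, so the inner sum is comparable to its largest term.

\subsection{\it Proof of Theorem \ref{lower}}
We first find a family $\mathcal B$ of boundary cubes.

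In case (a), consider one of the $n$ levels, say $k$. Choose $h=h_I^\epsilon\in A$ with $I\in\D_k$ as far to the right as possible. Then $h'=h(\cdot-2^{-k}e_1)\notin A$, and both functions jump across any face of level $k$ contained in the right side of $I$. This gives $n$ boundary cubes of distinct levels.

In case (b), call $I$ \emph{full} if $h_I^\epsilon\in A$ for all $\epsilon\in\Upsilon$. Since $A$ is finite, the maximal non-full dyadic cubes in $[0,1)^d$ partition $[0,1)^d$. If $n_k$ of them have level $k$, then $\sum_{k\ge N}n_k2^{-kd}=1$. So for some $k\ge N$ we have $n:=n_k\ge2^{Nd-1}$. Let $I$ be one of these $n$ cubes. Then some $h'=h_I^\epsilon$ is not in $A$, whereas $h=h^{e_1}_{\hat I}\in A$. Both jump across any face of level $k$ which lies in $\partial I$ and in the hyperplane bisecting $\hat I$ orthogonally to $e_1$. This gives $n$ boundary cubes of the same level.

In either case let
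\[f=\sum_{\Sigma\in\{\Sigma_I:\,I\in\mathcal B\}}\omega_\Sigma\,g_{\Sigma,j_\Sigma}\]
with independent random signs $\omega_\Sigma$. The $j_\Sigma$ are taken larger than all levels in $\mathcal B$. They are all equal in case (a), and distinct in case (b). For $I\in\mathcal B$ put
\[X_I=2^{\ka(I)\tau}\inn{P_Af}{\psi_I}=2^{\ka(I)\tau}\inn f{P_A\psi_I}.\]
By Lemma \ref{jump} and \eqref{mass}, the coefficient of $\omega_{\Sigma_I}$ in $X_I$ is $2^{-\tau}$. Conditioning on the other signs, we see that $|X_I|\ge2^{-\tau}$ with probability at least $1/2$. Hence for some choice of signs this holds for at least $n/2$ cubes $I\in\mathcal B$.

Note that $2^{\ka(I)(\sigma-d/p)}|I|^{-1}=2^{\ka(I)\tau}$. Thus \eqref{anal} gives $\|P_Af\|_{B^\sigma_{p,q}}\gc n^{1/q}$ in case (a), and $\|P_Af\|_{B^\sigma_{p,q}}\gc n^{1/p}$ in case (b). Comparison with \eqref{pnorm} and \eqref{qnorm}, respectively, finishes the proof. \qed

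\subsection{\it Proof of Theorem \ref{main}: necessity}
Suppose that some enumeration $\{u_n\}$ is a Schauder basis of $B^s_{p,q}$. The space is then separable, so $p,q<\infty$, and it contains $\Hd$, so $s<1/p$. By Theorem \ref{dense}(a),
\begin{equation}\label{alt}
s<1,\qquad\text{or}\qquad s=1\text{ and }q>p .
\end{equation}
If $s>\sigma$, these conditions leave exactly the ranges (i), (ii) and (iv).

Let $s\le\sigma$. By Remark \ref{functionals}, $|\int_{[0,1)^d}f|\lc\|f\|_{B^s_{p,q}}$ for $f\in C_c^\infty$. Take a face $\Sigma$ of level $0$ in the left side of $[0,1)^d$, and let $f_n=\frac1n\sum_{j=1}^ng_{\Sigma,j}$. By \eqref{mass} and \eqref{qnorm},
\[
\int_{[0,1)^d}f_n=2^{-\tau},\qquad\|f_n\|_{B^\sigma_{p,t}}\lc_t n^{1/t-1}\quad(0<t<\infty).
\]
This excludes $s=\sigma$ with $q>1$. It also excludes $s<\sigma$, since then $B^\sigma_{p,2}\hookrightarrow B^s_{p,q}$.

So $s=\sigma$ and $q\le1$. By Remark \ref{functionals}, the norms $\|P_{\{u_1,\dots,u_R\}}\|$ are bounded in $R$. Every finite subset of $\Hd$ lies in some $\{u_1,\dots,u_R\}$, so Theorem \ref{lower} forces $q=p$. Hence $p\le1$, and \eqref{alt} gives $\frac dp-d<1$. This is the range (iii). \qed

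\section{Failure of convergence in $F^1_{p,q}$}\label{Fsect}

In the range of Theorem \ref{Fthm} we have $F^1_{p,q}\hookrightarrow L^1$, so the partial sum operators of a Haar basis would be projections $P_A$. The theorem therefore follows from the next proposition. The choice of a locally linear $f$ is taken from \cite[\S8.1]{gsu-B}, where it is used for $\E_N$.

\begin{proposition}
Let $Q=[0,1)^d$, and let $f\in C_c^\infty$ satisfy $f(x)=x_1$ on $Q$. For each $p>0$ there is $c>0$ such that, for every finite $A\subset\Hd$ containing $\one_Q$ and $h_Q^{e_1}$,
\[
\Big\|\sup_{l\ge0}2^l|L_l(f-P_Af)|\Big\|_p\ge c .
\]
\end{proposition}

\begin{proof}
Write $h_J=h_J^{e_1}$ and $u=f-P_Af$. On $Q$ we have
\begin{equation}\label{saw}
u=-\frac14\sum_{J\subset Q,\ h_J\notin A}2^{-\ka(J)}h_J,\qquad|u-\E_mu|\le2^{-m-1}\quad(m\ge0).
\end{equation}
The maximal cubes $I\subset Q$ with $h_I\notin A$ partition $Q$, and have level at least $1$. It suffices to show that $\sup_l2^l|L_lu|\ge1$ on a fixed proportion of each such $I$.

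Let $k=\ka(I)$ and $m=k+m_*$, with a constant $m_*\ge1$ to be chosen. Take cubes $Q^-\in\D_m$ and $Q^+=Q^-+2^{-m}e_1$, one of them in $I$, whose common face lies in the hyperplane bisecting $\hat I$ orthogonally to $e_1$. By maximality, no $J\supset\hat I$ occurs in \eqref{saw}. Every other $J$ of level $<m$ which contains $Q^-$ or $Q^+$ has a side in that hyperplane, and satisfies $[h_J]=1$. There is thus no cancellation in the jump of $\E_mu$, and the term $J=I$ shows that
\[|[\E_mu]|\ge2^{-k-2}.\]

Let $z$ be the center of the common face, and let $\Theta(t)=\int_{y_1<t}\beta(y)\,dy$. For $x=z+2^{-m-1}y$ with $y\in(-\frac12,\frac12)^d$, the kernel $\beta_{m+1}(x-\cdot)$ is supported in $Q^-\cup Q^+$. Hence $L_{m+1}\E_mu(x)=[\E_mu]\,\Theta(y_1)$, and by \eqref{saw}
\[
2^{m+1}|L_{m+1}u(x)|\ge2^{m_*-1}|\Theta(y_1)|-\|\beta\|_1 .
\]
The function $\Theta$ is odd, since $\beta$ is even with integral zero. It is not identically zero, since $\widehat{\Theta'}(t)=\widehat\beta(te_1)$. For a suitable $m_*$, depending only on $\beta$, the right side is therefore at least $1$ for $y_1$ in an interval on either side of $0$. The corresponding points $x\in I$ form a set of measure $\gc2^{-md}\approx|I|$.
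\end{proof}

\begin{thebibliography}{99}

\bibitem{al} A.~B. Aleksandrov, Essays on non locally convex Hardy classes. In: \emph{Complex Analysis and Spectral Theory}, Lecture Notes in Math. 864, Springer, 1981, 1--89.

\bibitem{fj} M. Frazier, B. Jawerth, Decomposition of Besov spaces. Indiana Univ. Math. J. 34 (1985), 777--799.

\bibitem{gsu-B} G. Garrig\'os, A. Seeger, T. Ullrich, Basis properties of the Haar system in limiting Besov spaces. In: \emph{Geometric Aspects of Harmonic Analysis}, Springer INdAM Series 45, 2021. arXiv:1901.09117.

\bibitem{gsu-F} \bysame, The Haar system in Triebel--Lizorkin spaces: endpoint results. J. Geom. Anal. 31 (2021). arXiv:1907.03738.

\bibitem{gsu-frames} \bysame, Haar frame characterizations of Besov--Sobolev spaces and optimal embeddings into their dyadic counterparts. J. Fourier Anal. Appl. 29 (2023). arXiv:2209.02630.

\bibitem{ka} J.-P. Kahane, Trois notes sur les ensembles parfaits lin\'eaires. Enseign. Math. 15 (1969), 185--192.

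\bibitem{os18} P. Oswald, Haar system as Schauder basis in Besov spaces: the limiting cases for $0<p\le1$. arXiv:1808.08156.

\bibitem{os21} \bysame, Multivariate Haar systems in Besov function spaces. Sb. Math. 212 (2021), 810--842.

\bibitem{su} A. Seeger, T. Ullrich, Haar projection numbers and failure of unconditional convergence in Sobolev spaces. Math. Z. 285 (2017), 91--119.

\bibitem{syyz} W. Sickel, D. Yang, W. Yuan, Y. Zhao, Haar wavelet characterization of Besov-type spaces with optimal indices and its application to pointwise multipliers. Rev. Mat. Iberoam. 42 (2026), 1727--1782.

\bibitem{tr78} H. Triebel, On Haar bases in Besov spaces. Serdica 4 (1978), 330--343.

\bibitem{tr83} \bysame, \emph{Theory of Function Spaces}. Birkh\"auser, Basel, 1983.

\bibitem{tr92} \bysame, \emph{Theory of Function Spaces II}. Birkh\"auser, Basel, 1992.

\bibitem{tr10} \bysame, \emph{Bases in Function Spaces, Sampling, Discrepancy, Numerical Integration}. European Mathematical Society, Z\"urich, 2010.

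\bibitem{zy} A. Zygmund, \emph{Trigonometric Series}, Vol.~I, 2nd ed. Cambridge University Press, 1959.

\end{thebibliography}
\end{document}
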